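# Stable vortex sheets in segregated two component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii energy of a rotating two component condensate in the segregated Thomas–Fermi regime and prove that vortex sheets exist as stable states. In a disc or an annulus, we construct local minimizers made of a diverging number of alternating layers, each of which hides the vortices of the other component. The spacing predicted by Landau and Lifshitz is the exact threshold for their stability. In any domain, this spacing also gives the least energy among all sheet patterns, whatever their shape.

## 1. Introduction

This paper is about vortex sheets in rotating immiscible two component condensates. In a sheet state the components occupy thin alternating layers. Each component flows without vorticity in its own layers, and its vortices lie in the layers of the other one. Landau and Lifshitz [LL] proposed a structure of this kind, with coaxial layers, for rotating helium, and computed its spacing. It was observed forty years later in $^3$He-A, see [P, V]. In two component condensates, sheets were found numerically in [KTU, KT, MA]. The computations of [KT] show many metastable sheet patterns, with a spacing close to the Landau–Lifshitz value.

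We use the model of Aftalion and Sandier [AS]. Let $D\subset\mathbb R^2$ be a smooth bounded domain, $\alpha_1=\alpha\in(0,1)$ and $\alpha_2=1-\alpha$. The energy of $u=(u_1,u_2)$ is

$$E(u)=\int_D\frac12\sum_{j}|\nabla u_j-i\Omega x^\perp u_j|^2+W(u),\qquad W(u)=\frac{(1-|u|^2)^2}{4\varepsilon^2}+\frac{\delta-1}{2\varepsilon^2}|u_1|^2|u_2|^2,$$

on the set

$$\mathcal H=\Big\{u\in H^1(D,\mathbb C^2):\ \int_D|u_j|^2=\alpha_j|D|,\ j=1,2\Big\}.$$

As $\varepsilon\to0$, we assume that $\kappa=\delta-1\to0^+$ and $\tilde\varepsilon=\varepsilon/\sqrt\kappa\to0$. An interface then has width $\tilde\varepsilon$ and tension $\sigma=1/(2\tilde\varepsilon)$, see [GM].

For $\Omega\ll\tilde\varepsilon^{-2}$, the leading order of the minimal energy is found in [AS]. For $\Omega$ of order $\tilde\varepsilon^{-2}$, that paper gives an upper bound by stripes, and shows that both components are present in most small discs. To our knowledge, it has remained open whether sheets exist as stable states of $E$, and whether their spacing can be derived from $E$.

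The expected spacing comes from the following computation [LL, KT]. Parallel layers of alternating widths $2\alpha_1b$ and $2\alpha_2b$ have energy per unit area

$$e(b)=\frac\sigma b+\frac23\gamma\Omega^2b^2,\qquad\gamma=\alpha_1^3+\alpha_2^3 .$$

This is smallest at

$$b_*=\Big(\frac{3\sigma}{4\gamma\Omega^2}\Big)^{1/3},\qquad e(b_*)=\frac{3\sigma}{2b_*}.$$

For $\alpha=1/2$, this is the Landau–Lifshitz law $b_*=(3\sigma/\Omega^2)^{1/3}$. The layers are numerous, and wider than the interfaces, when $\tilde\varepsilon\ll b_*\ll1$. We assume this throughout. It is equivalent to

$$\tilde\varepsilon^{-1/2}\ll\Omega\ll\tilde\varepsilon^{-2}.\tag{1.1}$$

We need two definitions. A family $u_\varepsilon\in\mathcal H\cap C^\infty(\overline D)$ is of *sheet type* if, for each $j$ and each $\eta\in(0,1/2)$, the set $\{|u_j|\le\eta\}$ has $o(b_*^{-2})$ connected components. This includes stripes, spirals and serpentines. It excludes vortex lattices, for which the number of components is of order $\Omega\gg b_*^{-2}$.

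Next, let $(r,\varphi)$ be polar coordinates, and let $j(n)$ be $1$ for even $n$ and $2$ for odd $n$. Given $b$, let $\omega_j$ be the union of the rings $|r-nb|<\alpha_jb$ with $j(n)=j$, and set $v=-2\Omega(r-nb)$ on the $n$-th ring. Write

$$\rho_j=|u_j|,\qquad J_j=\rho_j^{-1}\operatorname{Im}\big(\bar u_j(\nabla u_j-i\Omega x^\perp u_j)\big),$$

with $J_j=0$ where $u_j=0$. A family is a *concentric sheet with spacing $b$* if

$$\|\rho_j-1_{\omega_j}\|_{L^2}\to0,\qquad\|J_j-1_{\omega_j}v\,e_\varphi\|_{L^2}=o(\Omega b),\qquad\frac b\sigma\sum_j\nabla\rho_j\otimes\nabla\rho_j\rightharpoonup e_r\otimes e_r,\tag{1.2}$$

where the last convergence is in the sense of measures.

Our main result is the following. Local minimality refers to the $H^1$ topology on $\mathcal H$, with no symmetry imposed. We write $O(\varepsilon^\infty)$ for a quantity which is $O(\varepsilon^k)$ for every $k$.

**Theorem 1.1.** *Assume that either $D=\{\varrho<|x|<1\}$ with $0<\varrho<1$ and $\alpha,\beta\in(0,1)$, or $D$ is the unit disc, $\alpha=1/2$ and $\beta\in[1/2,1)$. Assume that*

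$$\tilde\varepsilon^{-1/2}\ll\Omega\ll\tilde\varepsilon^{-2}|\log\varepsilon|^{-3/2},\tag{1.3}$$

*and let $b=\beta b_*$. For small $\varepsilon$, the energy $E$ has a local minimizer $u_\varepsilon$ in $\mathcal H$ with the following properties.*

**A.** *The interface $\Gamma=\{|u_1|=|u_2|\}$ consists of smooth closed curves $\Gamma_n$, one in each ring $nb<r<(n+1)b$ at distance at least $b$ from $\partial D$. Each $\Gamma_n$ is within $O(\varepsilon^\infty)$ of a circle.*

**B.** *Between $\Gamma_{n-1}$ and $\Gamma_n$, the component $u_{j(n)}$ does not vanish and has winding number $\lfloor\Omega n^2b^2\rfloor$. The other component is bounded there by $Ce^{-\operatorname{dist}(x,\Gamma)/2\tilde\varepsilon}+O(\varepsilon^\infty)$.*

**C.** *The family is of sheet type, it is a concentric sheet with spacing $b$, and $E(u_\varepsilon)=(1+o(1))|D|e(b)$.*

The restriction $\beta<1$ is sharp.

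**Theorem 1.2.** *Let $\beta>1$, and let $u_\varepsilon\in\mathcal H$ be a concentric sheet with spacing $\beta b_*$. Then $u_\varepsilon$ is not a local minimizer when $\varepsilon$ is small.*

The same length is optimal among all sheets, in any domain. Let

$$F(u)=\int_D\frac12\sum_j|\nabla\rho_j|^2+W(u)$$

be the interface energy.

**Theorem 1.3.** *Every family of sheet type satisfies*

$$E(u_\varepsilon)\ge(1-o(1))\,|D|\,e(b_*).$$

*Equality holds for a family of straight stripes. Whenever it holds, $F(u_\varepsilon)=(1+o(1))\,\sigma|D|/b_*$.*

Letting $\beta\to1$ slowly in Theorem 1.1, we obtain local minimizers with spacing $(1+o(1))b_*$. They have asymptotically the least energy among all sheets.

**Remark 1.** The upper bound of [AS, Section 3] gives $\min_{\mathcal H}E\le C\sigma+C\Omega|\log(\Omega\tilde\varepsilon^2)|$. This is $o(e(b_*))$, because $e(b_*)$ is of order $\Omega(\Omega\tilde\varepsilon^2)^{-1/3}$. Hence ground states are never of sheet type in the range (1.1), and local minimality is the most that can hold there. Stable sheets nevertheless appear as soon as $\Omega\gg\tilde\varepsilon^{-1/2}$, far below the rotation at which stripes are considered in [AS].

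**Remark 2.** We do not determine the ground states for $\Omega$ of order $\tilde\varepsilon^{-2}$. We also leave open the existence of stable sheets in domains without rotational symmetry, and in the disc when $\alpha\ne1/2$.

Metastable states of the Ginzburg–Landau energy have been constructed by constrained minimization, see [Se]. The difficulty here is that the number of interfaces diverges and that they are very soft. Their long undulations cost little, since capillarity competes with the Kelvin–Helmholtz effect, and the leading kinetic terms cancel. We therefore rely on an exact identity for the second variation of the diffuse energy (Lemma 3.3). It reduces stability to one inequality per interface.

A stability threshold at the optimal period is familiar in other layered systems, see [RW] for diblock copolymers. Theorem 1.2 uses second inner variations, as in [Le]. Theorem 1.3 adapts the method of interior parallels of Makai [Ma] and Pólya [Po], which Tilli [T] applied to optimal compliance.

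In Section 2 we construct a radial profile and estimate it. Section 3 treats the second variation and proves Theorem 1.1. The last section proves Theorems 1.2 and 1.3.

## 2. A priori estimates

### 2.1. Rescaling

In Sections 2 and 3 we assume the hypotheses of Theorem 1.1 and measure lengths in units of $\tilde\varepsilon$. The outer radius becomes $L=1/\tilde\varepsilon$, the rotation becomes $\lambda=\Omega\tilde\varepsilon^2$, and

$$W=\frac{(1-|u|^2)^2}{4\kappa}+\frac12|u_1|^2|u_2|^2 .$$

We keep the letters $D$ and $b$. Then

$$\lambda^2b^3=\frac1{2\tau},\qquad\tau:=\frac{4\gamma}{3\beta^3}>\frac{4\gamma}3,\qquad|\log\varepsilon|\ll b\ll L\le\varepsilon^{-1},\qquad\kappa\ge\varepsilon^2 .$$

We call a quantity *negligible* if it is $O(\varepsilon^\infty)$. In particular $e^{-cb}$ is negligible. Integrals of radial functions are taken with respect to $r\,dr$ unless the measure is written. All estimates are uniform in $n$.

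Let $R_n=nb$ for $n_0\le n\le N$, where these are the multiples of $b$ in the radial interval at distance at least $b$ from $\partial D$. In the disc $n_0=0$, and we redefine $R_0=b/10$.

The intervals $I_n=[R_n,R_{n+1}]$ are the *cells*, and the two remaining intervals are the *end zones*. Let $A_n$ be the union of the two cells or end zones adjacent to $R_n$. On $A_n$ we set

$$V_{j(n)}=v_n:=\frac{d_n}r-\lambda r,\qquad d_n=\lfloor\lambda n^2b^2\rfloor .$$

On each end zone this leaves one $V_j$ undefined. We say that this component is *absent* there, and we set $V_j=0$. With $y_n(t)=n^2/t-t$, we have on $A_n$

$$v_n=\lambda b\,y_n(r/b)+O(b^{-1}),\qquad v_n'=\lambda y_n'(r/b)+O(b^{-2}),$$

$$|v_n|\le Cb^{-1/2},\qquad\lambda\le|v_n'|\le C\lambda,\qquad(rv_n')'=v_n/r.\tag{2.1}$$

### 2.2. The sharp interface problem

The force on an interface at $r=bt$ in the cell $I_n$ will be proportional to

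$$\Phi_n(t,\nu)=\frac\tau t+\frac{y_n^2-y_{n+1}^2}2-(-1)^n\nu=\frac\tau t+(2n+1)\Big(1-\frac{n^2+n+\frac12}{t^2}\Big)-(-1)^n\nu .$$

Here $\nu$ represents the difference of the chemical potentials. Let $\nu_0=4\alpha-2$.

**Lemma 2.1.** *There is $c>0$ such that the following holds for small $\varepsilon$, $|\nu-\nu_0|\le c$ and $n_0\le n<N$. On $I_n/b$ we have $\partial_t(t\Phi_n)\ge c(n+1)$, and $\Phi_n(\cdot,\nu)$ has a zero $t_n(\nu)$ at distance at least $c$ from the endpoints. Moreover*

$$t_n(\nu)-n-\tfrac12-(-1)^n\nu/4\to0\quad\text{as }n\to\infty,\tag{2.2}$$

*uniformly in $\nu$, and $t_n=t_n(\nu_0)$ satisfies*

$$\frac\tau{t_n}-\int_n^{t_n}y_n^2\,\frac{dt}t-\int_{t_n}^{n+1}y_{n+1}^2\,\frac{dt}t\ge\frac c{t_n}.\tag{2.3}$$

*Proof.* We have $\partial_t(t\Phi_n)\ge2n+1-|\nu|$. This gives the first claim, since either $n_0\to\infty$ or $\nu_0=0$.

As $n\to\infty$, uniformly for $x\in[0,1]$,

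$$y_n(n+x)\to-2x,\qquad y_{n+1}(n+x)\to2(1-x),\qquad\Phi_n(n+x,\nu)=4x-2-(-1)^n\nu+o(1).$$

This gives the zero and (2.2). It also shows that $t_n$ times the left-hand side of (2.3) tends to $\tau-4\gamma/3>0$. This settles the case of the annulus.

In the disc, it remains to check strict inequalities for each fixed $n$, with $\nu=0$ and $1/3<\tau\le8/3$. Put $\bar n=n+\frac12$, so that

$$t\Phi_n=\tau+\frac{2\bar n}t\Big(t^2-\bar n^2-\frac14\Big).$$

This is positive at $t=n+1$. At $t=n\ge1$ it equals $\tau-2\bar n^2/n<0$. For $n=0$ it is negative at $t=1/10$. So the zero is interior.

Computing the integrals and using $\Phi_n(t_n,0)=0$, we find that the left-hand side of (2.3) equals $(2n+1)\log(\mathcal I/t_n^2)$. Here

$$\mathcal I=e^{-1}(y^y/x^x)^{1/(y-x)},\qquad x=n^2,\quad y=(n+1)^2,$$

is the identric mean of $x$ and $y$. Sándor's inequality [Sa], see also [K], states that $\mathcal I>(x+y+\sqrt{xy})/3$ for distinct positive $x,y$. For $x=0$ and $y=1$ it reads $1/e>1/3$, which is also true. Hence $\mathcal I>\bar n^2+\frac1{12}$.

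If we had $t_n^2\ge\bar n^2+\frac1{12}$, the equation $\Phi_n=0$ would give $\tau\le\bar n/(3t_n)<1/3$. Therefore $t_n^2<\mathcal I$. ∎

### 2.3. The 1D system

Let $\Theta(x)=\arctan e^x$ be the standard kink. It satisfies $\Theta'=\sin\Theta\cos\Theta=\frac12\operatorname{sech}x$ and $\int_{\mathbb R}\Theta'^2dx=\frac12$.

**Proposition 2.2.** *For small $\varepsilon$ there are numbers $\mu_1,\mu_2=O(b^{-1/2})$, points $r_n\in I_n$, and a radial map $f=\rho(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$, as follows. The mean of $f_j^2$ over $D$ is $\alpha_j$. The function $f_j$ vanishes at $R_n$ if $j(n)\ne j$, and on the end zones where it is absent. On $A_n$, with $j=j(n)$,*

$$-\Delta f_j+(V_j^2+G_j)f_j=0,\qquad G_j=p+f_{3-j}^2-\mu_j,\qquad p=\frac{\rho^2-1}\kappa,\tag{2.4}$$

*and $f'=0$ on $\partial D$. Moreover, with $S=\sin\theta\cos\theta$:*

1. *$r_n/b-t_n\to0$.*
2. *On $I_n$ we have $\theta-\Theta((-1)^n(r-r_n))\to0$ in $C^1$, and $S+|\theta'|\le Ce^{-|r-r_n|/2}$.*
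3. *$p+3S^2\to0$ and $\rho'\to0$ uniformly. On each cell or end zone $I$, we have $\int_I(\rho'^2+\kappa p^2)\le C\kappa\max_Ir$.*

*Proof.* **Step 1: a penalized problem.** Consider radial $H^1$ pairs $(\rho,\theta)$ with $\rho\ge1/2$, such that $\theta(R_n)$ is $0$ for even $n$ and $\pi/2$ for odd $n$, and $\theta$ is constant on the end zones. Let

$$\mathcal E=\int\frac12|f'|^2+\frac12\sum_jV_j^2f_j^2+W(f),\qquad Z_+=\int(\rho^2-1),\qquad Z_-=\int\Big(f_1^2-f_2^2-\frac{\nu_0}2\Big).$$

For a small constant $\eta>0$, we minimize

$$\mathcal E-\frac{\nu_0Z_-}{4\tau b}+\frac{\eta|Z_-|}{4\tau b}+\frac{|Z_+|}{\sqrt b}.$$

A minimizer exists by the direct method. By reflecting the values of $\theta$, we may assume $0\le\theta\le\pi/2$.

The last two terms are convex in $Z_\pm$. Hence there are $s_\pm\in[-1,1]$, equal to the sign of $Z_\pm$ when $Z_\pm\ne0$, such that the minimizer satisfies the first order conditions for $\mathcal E-\frac12\sum\mu_j\int f_j^2$, where

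$$\mu_1-\mu_2=\frac\nu{\tau b},\qquad\nu=\nu_0-\eta s_-,\qquad\mu_1+\mu_2=-\frac{4s_+}{\sqrt b}.\tag{2.5}$$

These conditions are

$$r^{-1}(r\rho^2\theta')'=\rho^2S\,(\rho^2\cos2\theta+V_2^2-V_1^2+\mu_1-\mu_2)\quad\text{in each cell},\tag{2.6}$$

$$\Delta\rho=\rho(p+h),\qquad h=\theta'^2+2\rho^2S^2+\sum_j(V_j^2-\mu_j)f_j^2/\rho^2.\tag{2.7}$$

For now, (2.7) is a variational inequality with obstacle $1/2$.

**Step 2: uniform bounds.** Since $h\ge-o(1)$, testing (2.7) with $(\rho-\sqrt{1+\kappa})_+$ gives $p\le1$.

We may change $\theta$ in a single cell while keeping $\rho$, and this does not affect $Z_+$. Comparing with a kink cut off at distance $\sqrt b$ from its centre, we get

$$\int_{I_n}(\theta'^2+S^2)\,dr\le C.\tag{2.8}$$

With (2.6), this gives $|\theta'|\le C$, hence $|h|\le C$. Testing (2.7) with $(\sqrt{1-C'\kappa}-\rho)_+$, where $C'>\|h\|_\infty$, gives $p\ge-C'$.

Thus the obstacle is not touched, and (2.7) holds as an equation with Neumann conditions. This yields (2.4). Since $\rho=1+O(\kappa)$ and $\Delta\rho=O(1)$, we also have $\rho'=O(\sqrt\kappa)$.

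**Step 3: one kink in each cell.** We argue along an arbitrary sequence of cells. By (2.6) and (2.8), translates of $\theta$ subconverge in $C^1_{loc}$ to finite energy solutions of $\theta''=S\cos2\theta$. The limit is defined on the line, or on a half-line with $S=0$ at the endpoint. It satisfies $\theta'^2=S^2$, so it is $0$, $\pi/2$, or a kink on the whole line.

Therefore $\theta$ crosses $\pi/4$ at a bounded odd number of points $bx_1<\dots<bx_k$. The distances between these points, and to the ends of the cell, tend to infinity. Far from them, $S$ is uniformly small. Each crossing contributes at least $(\frac12-o(1))bx_i$ to the energy.

It follows that the part of $\mathcal E-\nu_0Z_-/(4\tau b)$ which depends on $\theta|_{I_n}$ is at least

$$\frac b{2\tau}\Big(\sum_{i=1}^k(-1)^{i+1}P(x_i)+2\tau\sum_{i\text{ even}}x_i-o(n+1)\Big),$$

where $P$ is a suitable primitive of $t\Phi_n(t,\nu_0)$. A single kink at $bt_n$ gives $\frac b{2\tau}(P(t_n)+o(n+1))$, and changes the penalty by at most $C\eta b(n+1)$.

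The alternating sum is at least $P(t_n)$. Indeed, $P$ is convex with its minimum at $t_n$. If $k\ge3$, we can drop the first two terms when $x_2\le t_n$, and the last two otherwise, without increasing the sum.

Now $x_i\ge c(n+1)$ and $P''\ge c(n+1)$. So for small $\eta$, minimality forces $k=1$ and $|x_1-t_n|\le C\sqrt\eta+o(1)$. We fix such an $\eta$ and put $r_n=bx_1$, which is at distance at least $cb$ from the ends of the cell.

Where $\theta$ is small, (2.6) gives $(r\rho^2\theta')'\ge\frac12r\rho^2\theta$. The same holds for $\pi/2-\theta$ where that function is small. Comparison with $Ce^{-|r-r_n|/2}$ gives the bound on $S$, and (2.6) then gives the bound on $\theta'$. This proves item 2.

**Step 4: the total density.** The function $h$ is uniformly Lipschitz on each cell and end zone, with negligible jumps at the points $R_n$. Given $s>0$, choose a smooth radial $h_s$, constant near $\partial D$ and near the origin, such that $|h-h_s|\le s$ and $\|h_s\|_{C^2}\le C_s$.

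At a maximum of $p+h_s$ we have $|p'|\le C_s$ and $\Delta p\le C_s$, using one-sided derivatives if necessary. Since $\rho=\sqrt{1+\kappa p}$, equation (2.7) gives $p+h\le C_s\kappa$ at that point. Hence $p+h\le2s+C_s\kappa$ everywhere. The lower bound is similar. As $h-3S^2\to0$ uniformly, we obtain $p+3S^2\to0$.

Next, multiply (2.7) by $\chi^2(\rho-1)=\chi^2\kappa p/(\rho+1)$, where $\chi$ is a cut-off at scale $b$ equal to $1$ on $I$. We get

$$\int\chi^2(\rho'^2+\kappa p^2)\le C\kappa\int\chi^2h^2+C\kappa^2\int\chi'^2p^2 .$$

Since $h^2\le C(\theta'^2+S^2+1/b)$, item 3 follows from (2.8).

**Step 5: positions and masses.** In each cell, the function $H=\frac12|f'|^2-W(f)-\frac12\sum(V_j^2-\mu_j)f_j^2$ satisfies

$$H'=-\frac{|f'|^2}r-\sum_jV_jV_j'f_j^2 .$$

By item 3, there are points on both sides of $r_n$, at distance at least $cb$ from it, where $\rho'^2+\kappa p^2\le C\kappa/b$. Integrating $H'$ between these points gives

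$$\frac1{2r_n}+\frac{v_n^2-v_{n+1}^2}2(r_n)-\frac{\mu_{j(n)}-\mu_{j(n+1)}}2=o(1/b).$$

This says that $\Phi_n(r_n/b,\nu)=o(1)$, so $r_n/b-t_n(\nu)\to0$. Since $N\to\infty$, (2.2) shows that the mean of $f_1^2-f_2^2$ is $\nu/2+o(1)$.

If $Z_-\ne0$, then (2.5) gives $\nu-\nu_0=-\eta\operatorname{sign}Z_-$, which contradicts this value of the mean. Hence $Z_-=0$ and $\nu\to\nu_0$. This proves item 1.

Finally, divide (2.7) by $\rho$ and integrate. By (2.8) and item 3, the mean of $p$ is $\frac12(\mu_1+\mu_2)+O(1/b)$. This mean has the sign of $Z_+$, so (2.5) forces $Z_+=0$. Both masses are therefore exact. ∎

## 3. Local minimizers in the presence of rotation

For $z_{n_0},\dots,z_N\in\mathbb S^1$, define

$$U_{j(n)}=z_nf_{j(n)}(r)\,e^{id_n\varphi}\quad\text{on }A_n,$$

and let $U_j=0$ where $j$ is absent. These maps form a torus $\mathcal T\subset\mathcal H$ on which $E$ is constant. Let

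$$E_\mu=E-\frac12\sum_j\mu_j\int_D|u_j|^2,\qquad\|w\|^2=\int_D|\nabla w-i\lambda x^\perp w|^2+|w|^2 .$$

At the ends of $A_n$ interior to $D$, Proposition 2.2 gives $|f_{j(n)}'|\le e^{-2c_0b}$ for some $c_0>0$. Together with (2.4), this shows that $dE_\mu(U)$ has negligible norm. The second variation of $E_\mu$ at $U$ is

$$Q(w)=\int_D\sum_j\big(|\nabla w_j-i\lambda x^\perp w_j|^2+G_j|w_j|^2\big)+\frac2\kappa\big(\operatorname{Re}\,\bar U\cdot w\big)^2+4\operatorname{Re}(\bar U_1w_1)\operatorname{Re}(\bar U_2w_2).$$

**Proposition 3.1.** *There is $K_0$ such that, for small $\varepsilon$, we have $Q(w)\ge\varepsilon^{K_0}\|w\|^2$ whenever $U\in\mathcal T$ and*

$$\int_{A_n}\operatorname{Im}(\bar U_{j(n)}w_{j(n)})\,dx=0\quad\text{for all }n.\tag{3.1}$$

The proof occupies Sections 3.1 to 3.4.

### 3.1. Reduction to Fourier modes

We write $\approx$ and $\succeq$ for equality and inequality up to a negligible multiple of the squared norm of the perturbation. Clearly $Q(w)\ge\|w\|^2-C\|w\|_{L^2}^2$. So it suffices to prove $Q(w)\succeq\varepsilon^C\|w\|_{L^2}^2$, and we may take $w$ smooth.

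Where $j$ is absent, $w_j$ decouples and $G_j\ge1/2$, so we discard that part of $w$. On $A_n$, write $w_j=z_ne^{id_n\varphi}(a_j+i\psi_j)$ with $j=j(n)$. We ignore the matching conditions between different sets $A_n$.

The form then splits over the modes $(a(r)\cos m\varphi,\psi(r)\sin m\varphi)$ and $(a(r)\sin m\varphi,-\psi(r)\cos m\varphi)$ with $m\ge1$, and the radial mode $m=0$. With $q=m/r$, each mode contributes a multiple of

$$Q_m=\mathcal L(a,a)+\sum_j\ell_j(\psi_j)+\int q^2(|a|^2+|\psi|^2)+4\sum_j\int qV_ja_j\psi_j .$$

Here

$$\ell_j(\psi_j)=\int\psi_j'^2+(V_j^2+G_j)\psi_j^2,\qquad\mathcal L(a,a)=\int|a'|^2+a\cdot\mathcal Ma+\frac2\kappa(f\cdot a)^2,$$

and $\mathcal M$ is the bounded symmetric matrix with diagonal entries $V_j^2+G_j$ and off-diagonal entry $2f_1f_2$.

If $m\ge KL$ with $K$ a large constant, then $Q_m\ge\int|a|^2+|\psi|^2$. We therefore assume $m\le KL$, so that powers of $m$ do not affect negligible terms.

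Let $\tilde f_j=f_j+e^{-c_0b}$ and $\psi_j=\tilde f_j\xi_j$. Jacobi's substitution gives, on $A_n$,

$$\ell_j(\psi_j)=\int\tilde f_j^2\xi_j'^2+\int\frac{e^{-c_0b}(V_j^2+G_j)}{\tilde f_j}\psi_j^2+\Big[r\frac{f_j'}{\tilde f_j}\psi_j^2\Big]\succeq\int\tilde f_j^2\xi_j'^2.\tag{3.2}$$

Indeed, $G_j>0$ where $f_j$ is small, and $|f_j'|/\tilde f_j\le e^{-c_0b}$ at the endpoints.

### 3.2. Separating the motion of the interfaces

Fix a small $s_0>0$ such that $\partial D$ and all the points $r_k$ are at distance at least $3s_0b$ from every $R_n$. For $0<s<s_0$, let $I_n'=[R_n+sb,R_{n+1}-sb]$, and define $\zeta_n$ by

$$\int_{I_n'}(a-\zeta_nf')\cdot f'\,\frac{dr}r=0.\tag{3.3}$$

We will write $a=\zeta f'+g$, where $\zeta$ is smooth, equals $\zeta_n$ on $I_n'$, vanishes near $\partial D$, and is constant near the origin. We denote by $\|g\|$ the $H^1$ norm of $g$, taken piecewise.

**Lemma 3.2.** *For small $\varepsilon$ we have $\mathcal L(g,g)\ge c\|g\|^2$, with $c$ independent of $s$.*

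*Proof.* Let $\mathsf t=(-\sin\theta,\cos\theta)$. By Proposition 2.2, $\mathsf t\cdot\mathcal M\mathsf t=1-9S^2+o(1)$. Hence $\mathcal M+\frac2\kappa f\otimes f\ge\frac12$ outside a fixed neighbourhood of the points $r_n$. This settles the end zones.

Suppose the inequality fails on a sequence of cells. Normalize $\int_{I_n}|g'|^2+|g|^2=r_n$, so that the form restricted to $I_n$ is at most $o(r_n)$. Then $f\cdot g\to0$ in $L^2(dr)$. So $g(r_n+\cdot)$ subconverges, weakly in $H^1_{loc}$ and locally uniformly, to $\mathsf g\,\mathsf t$ for some scalar $\mathsf g\in H^1(\mathbb R)$.

By lower semicontinuity and $\Theta'^2=S^2$,

$$\int_{\mathbb R}\mathsf g'^2+(1-2\operatorname{sech}^2x)\,\mathsf g^2\,dx\le0 .$$

This form is nonnegative, and its kernel is spanned by $\Theta'$. By (3.3) and Proposition 2.2, $\int\mathsf g\,\Theta'dx=0$. Thus $\mathsf g=0$. But then the form on $I_n$ is at least $(\frac12-o(1))r_n$, a contradiction. ∎

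Differentiating (2.4), we find that the operator associated with $\mathcal L$ sends $f'$ to the vector with components $-f_j'/r^2-2V_jV_j'f_j$. Integration by parts then gives

$$\mathcal L(\zeta f',\zeta f')\approx\int\Big(\zeta'^2-\frac{\zeta^2}{r^2}\Big)|f'|^2-\sum_j\int\zeta^2V_jV_j'(f_j^2)',\tag{3.4}$$

$$\mathcal L(\zeta f',g)\approx-\int\zeta\Big(\frac{f'\cdot g}{r^2}+2\sum_jV_jV_j'f_jg_j\Big)+\int\big(\Delta\zeta\,f'\cdot g+2\zeta'f'\cdot g'\big).\tag{3.5}$$

The boundary terms at $R_n$ are negligible. Indeed, $f_{j(n)}$ is $C^2$ across $R_n$, and the first two derivatives of the other component are negligible there.

### 3.3. Lower bound, case $m\ge1$

Set $\zeta_N=0$. Set $\zeta_{n_0-1}=0$ in the annulus and $\zeta_{-1}=\zeta_0$ in the disc. On $[R_n-sb,R_n+sb]$, let $\zeta$ pass from $\zeta_{n-1}$ to $\zeta_n$ along a fixed smooth monotone profile, rescaled to that interval. Elsewhere let $\zeta$ be locally constant. Define

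$$X_j=\xi_j'-qV_j\zeta,\qquad Y_j=q\xi_j-(V_j\zeta)',\qquad\mathcal S=\sum_j\int\tilde f_j^2(X_j^2+Y_j^2).$$

**Lemma 3.3.** *We have*

$$Q_m\succeq\int\frac{m^2-1}{r^2}\Big(|a|^2-\zeta^2\sum_j\tilde f_j^2V_j^2\Big)-\sum_j\int\tilde f_j^2V_j^2\zeta'^2+\mathcal S+\mathcal L(g,g)+\mathcal R,$$

*where*

$$\mathcal R=4\sum_j\int V_j\tilde f_jg_j(Y_j+V_j\zeta')+2\int\big(\Delta\zeta\,f'\cdot g+2\zeta'f'\cdot g'\big).$$

*Proof.* Insert $a=\zeta f'+g$ in $Q_m$, and use (3.2), (3.4) and (3.5). In the terms containing $V_jV_j'$ we may replace $f_j$ by $\tilde f_j$.

The terms with a factor $r^{-2}$ coming from (3.4) and (3.5), together with $q^2|a|^2$, add up to $\big((m^2-1)|a|^2+|g|^2\big)/r^2$. We drop $|g|^2/r^2$ and $\zeta'^2|f'|^2$. The remaining terms that are linear in $g$ form $\mathcal R$, because $q\xi_j-V_j'\zeta=Y_j+V_j\zeta'$.

Apart from $\mathcal L(g,g)$, what is left for each $j$ is

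$$\int(\tilde f^2)'\,(2qV\zeta\xi-\zeta^2VV')+\tilde f^2(\xi'^2+q^2\xi^2).$$

We integrate the first term by parts, with negligible boundary terms. By (2.1), $(rVV')'=r(V'^2+V^2/r^2)$. So the coefficient of $\tilde f^2$ becomes

$$\zeta^2\Big(V'^2+\frac{V^2}{r^2}\Big)+2\zeta\zeta'VV'-2q(V\zeta\xi)'+\xi'^2+q^2\xi^2=X^2+Y^2-V^2\Big(\zeta'^2+\frac{m^2-1}{r^2}\zeta^2\Big).$$

This proves the lemma. ∎

We now compare the terms of Lemma 3.3 with

$$\mathcal B=(m^2-1)\sum_n\frac{\zeta_n^2}{r_n},\qquad\mathcal D=\sum_n\frac{R_n}{b^2}(\zeta_n-\zeta_{n-1})^2 .$$

The constants $c$ and $C$ below do not depend on $s$, and $\varepsilon\to0$ with $s$ fixed.

*The first term.* By (3.3),

$$\int_{I_n'}|a|^2\frac{dr}r\ge\zeta_n^2\int_{I_n'}|f'|^2\frac{dr}r=\frac{1+o(1)}{2r_n}\,\zeta_n^2 .$$

By Proposition 2.2,

$$\int_{I_n}\sum_j\tilde f_j^2V_j^2\,\frac{dr}r=\frac1{2\tau b}\Big(\int_n^{t_n}y_n^2\frac{dt}t+\int_{t_n}^{n+1}y_{n+1}^2\frac{dt}t\Big)+o(1/r_n),$$

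where for $n=0$ we include the central end zone in the left-hand side.

On $[R_n-sb,R_n+sb]$ with $n\ge1$, we have $|v_n|\le Csb^{-1/2}$, and the other component is negligible. So the variation of $\zeta$ on these intervals costs at most $Cs^3\mathcal B$. By (2.3), the first term is $\succeq c\mathcal B$ when $s$ is small.

*The second term and the remainder.* The same bound on $v_n$ shows that the second term is $\succeq-Cs\mathcal D$. We also have $|V_j|\le Cb^{-1/2}$, and $\int|f'|^2dr=o(1)$ on each interval $[R_n-sb,R_n+sb]$. Hence

$$\mathcal R\succeq-o(1)\big(\|g\|^2+\mathcal S+\mathcal D\big).$$

*Control of the jumps.* We claim that

$$\mathcal D\le C(\mathcal B+\mathcal S).\tag{3.6}$$

Consider the term of index $n\ge1$ in $\mathcal D$. If $mb>2R_n$, then $R_n/b^2\le(m^2-1)/R_n$, and the term is controlled by $\mathcal B$.

Otherwise, work with $j=j(n)$ on $|r-R_n|\le2s_0b$, where $\tilde f_j\ge1/2$. Let $\Xi=m\xi_j-rv_n'\zeta_n$. By (2.1),

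$$\Xi'=mX_j+\frac{v_n}r\big((m^2-1)\zeta+\zeta-\zeta_n\big).$$

For $r>R_n+s_0b$ we have $\Xi=rY_j$. For $r<R_n-s_0b$ we have $\Xi=rY_j-rv_n'(\zeta_n-\zeta_{n-1})$.

Integrate $\Xi'$ from a point $x$ of the second region to a point $y$ of the first. We have $|rv_n'|\ge\lambda r$ and $\int|v_n|\,dr/r\le Cs_0^2\lambda b^2/R_n$. So the term containing $\zeta-\zeta_n$ is absorbed, since $s_0$ is small. We obtain

$$\lambda|\zeta_n-\zeta_{n-1}|\le C\Big(|Y_j(x)|+|Y_j(y)|+\frac m{R_n}\int|X_j|\,dr+\frac{(m^2-1)\lambda b^2}{R_n^2}\big(|\zeta_n|+|\zeta_{n-1}|\big)\Big).$$

Square this inequality, average over $x$ and $y$, and multiply by $bR_n$. Using $mb\le2R_n$ and $\lambda^2b^3=1/(2\tau)$, and summing over $n$, we get (3.6).

We now fix $s$ small. Lemmas 3.2 and 3.3 and (3.6) give

$$Q_m\succeq c\big(\mathcal D+\mathcal S+\|g\|^2\big).$$

Since $\zeta_N=0$, we have $\max_n\zeta_n^2\le Nb^2\mathcal D$. Since

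$$a=\zeta f'+g,\qquad\psi_j=\frac rm\,\tilde f_j\big(Y_j+(V_j\zeta)'\big),$$

we conclude that $Q_m\succeq\varepsilon^C\int|a|^2+|\psi|^2$.

### 3.4. Lower bound, case $m=0$

Here $a$ and $\psi$ decouple. Take $\zeta=\sum\zeta_n\chi_n$, where $\chi_n$ is a cut-off at scale $b$, supported inside $I_n$ and equal to $1$ on $I_n'$. Integrating the last term of (3.4) by parts and using Proposition 2.2, we find

$$\mathcal L(\chi_nf',\chi_nf')\ge r_n\Big(-\frac1{2r_n^2}+(v_nv_n'-v_{n+1}v_{n+1}')(r_n)-o(b^{-2})\Big)=\frac{r_n}{2\tau b^2}\big(\partial_t\Phi_n(t_n,\nu_0)-o(1)\big).$$

By Lemma 2.1, this is at least $cr_n/b^2$. By (3.5), up to a negligible term,

$$|\mathcal L(\zeta f',g)|\le o(1)\Big(\sum_n\frac{r_n}{b^2}\zeta_n^2+\|g\|^2\Big).$$

With Lemma 3.2, we obtain $\mathcal L(a,a)\succeq\varepsilon^C\int|a|^2$.

For $\psi$, we work on one set $A_n$, with $j=j(n)$. Let $B\subset A_n$ be an interval on which $f_j\ge c$ and outside which $G_j\ge1/2$. Write $\psi_j=\psi^\circ+tf_j$, with $t$ chosen so that $\int_B\psi^\circ/\tilde f_j=0$.

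By (3.2) and Poincaré's inequality, $Cb^2\ell_j(\psi^\circ)\succeq\int_B(\psi^\circ)^2$. On the other hand,

$$\ell_j(\psi^\circ)\ge\frac12\int_{A_n}(\psi^\circ)^2-C\int_B(\psi^\circ)^2 .$$

Hence $Cb^2\ell_j(\psi^\circ)\succeq\int_{A_n}(\psi^\circ)^2$.

By (2.4), $\ell_j(\psi_j)\approx\ell_j(\psi^\circ)$. By (3.1), $\psi_j$ is orthogonal to $f_j$, so $\int\psi_j^2\le\int(\psi^\circ)^2$. This gives the required bound for $\psi$, and completes the proof of Proposition 3.1. ∎

### 3.5. Proof of Theorem 1.1

Let $d(u)=\min_{U\in\mathcal T}\|u-U\|$ and

$$\mathcal U=\{u\in\mathcal H:\ d(u)\le\varepsilon^{K_0+3}\}.$$

This set is bounded and weakly closed, so $E$ has a minimizer on it.

Given $u\in\mathcal U$, let $U\in\mathcal T$ be closest to $u$ in $L^2$, and let $w=u-U$. Then (3.1) holds. The norm $\|\cdot\|$ and the $L^2$ norm are uniformly equivalent on differences of elements of $\mathcal T$, so $d(u)\le\|w\|\le Cd(u)$.

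The cubic and quartic terms in the expansion of $E_\mu(U+w)$ are bounded by $C\kappa^{-1}\|w\|^3$. Since $u$ and $U$ have the same masses, Proposition 3.1 gives

$$E(u)-E(U)=E_\mu(u)-E_\mu(U)\ge\tfrac14\varepsilon^{K_0}\|w\|^2-O(\varepsilon^\infty)\|w\|.\tag{3.7}$$

For the minimizer $u=u_\varepsilon$, the left-hand side is nonpositive. Hence $\|w\|$ is negligible. So $u_\varepsilon$ is interior to $\mathcal U$, and it is a local minimizer in $\mathcal H$.

Testing the Euler–Lagrange equations with $u_j$ bounds the Lagrange multipliers by $\varepsilon^{-C}$. By elliptic regularity, $u_\varepsilon$ is smooth on $\overline D$ and $\|u_\varepsilon\|_{C^2}\le\varepsilon^{-C}$. The same bound holds for $U$ on each closed cell and end zone. By interpolation, $u_\varepsilon-U$ is negligible in $C^1$ on each of them.

Parts A and B now follow from Proposition 2.2 and the implicit function theorem. For the same reason, $\{|u_j|\le\eta\}$ has at most $N+2$ components, so the family is of sheet type.

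We turn to (1.2). Fix a large $K$. Within distance $K$ of its own layers, $|U_j|$ is bounded below. There, $\nabla\rho_j$ and $J_j$ differ negligibly from $f_j'e_r$ and $f_jV_je_\varphi$. On the rest of $D$,

$$\int|\nabla\rho_j|^2+|J_j|^2\,dx\le(Ce^{-K}+o(1))\,|D|/b .$$

Using Proposition 2.2 and (2.2), and letting $K\to\infty$, we obtain (1.2). Proposition 2.2 also gives

$$E(U)=(1+o(1))\,|D|\Big(\frac1{2b}+\frac23\gamma\lambda^2b^2\Big).$$

Since $E(u_\varepsilon)-E(U)$ is negligible, this is the energy claimed in Part C, in rescaled units. ∎

**Remark 3.** By (3.7), the infimum of $E$ on the boundary of $\mathcal U$ is strictly larger than $E(u_\varepsilon)$. Consider a continuous path in $\mathcal H$ that starts close enough to $u_\varepsilon$ and along which $E$ does not increase. Such a path never leaves $\mathcal U$. This applies to $H^1$-continuous solutions of the time-dependent Gross–Pitaevskii equations that conserve the energy and the masses.

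## 4. Proof of Theorems 1.2 and 1.3

We return to the original units.

### 4.1. Proof of Theorem 1.2

We make the layers undulate by an area-preserving deformation. Take

$$X=\nabla^\perp\big(\chi(r)\sin m\varphi\big),$$

where $\chi\not\equiv0$ is smooth and supported in $r>0$. If $D$ is not rotationally symmetric, we also let $\chi$ depend on $\varphi$. In all cases $\chi$ is fixed and compactly supported in $D\setminus\{0\}$. The integer $m$ is large and independent of $\varepsilon$.

Let $T_t$ be the flow of $X$, and let $\xi=e_r\cdot(DX\,e_\varphi)$. Then

$$\xi=m^2r^{-2}\chi\sin m\varphi+O(m).$$

The other entries of $DX$ in the polar frame are $O(m)$, and $Y=(X\cdot\nabla)X$ satisfies $DY=O(m^3)$.

Let $A$ be the one-form $\Omega x^\perp\cdot dx$. Since the flow is Hamiltonian, $T_t^*A-A=d\Lambda_t$ for a smooth function $\Lambda_t$ with $\Lambda_0=0$. Let

$$H_j=\Omega\big(\alpha_j^2b^2-(r-nb)^2\big)$$

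on each ring of $\omega_j$, and $H_j=0$ elsewhere. Then $H_j'=1_{\omega_j}v$ and $|H_j|\le\Omega b^2$. Define $u^t$ by

$$u_j^t\circ T_t=e^{i\Lambda_t+it\xi H_j}\,u_j .$$

This is a continuous path in $\mathcal H$ through $u$. With $M_t=(DT_t)^{-T}$,

$$E(u^t)=\frac12\sum_j\int_D|M_t\nabla\rho_j|^2+\big|M_t\big(J_j+t\rho_j\nabla(\xi H_j)\big)\big|^2+\int_DW(u).$$

By (1.2), $\rho_j\nabla(\xi H_j)=1_{\omega_j}v\,\xi e_r+o(\Omega b)$ in $L^2$. Also $(b/\sigma)v^2\rightharpoonup\beta^3$. Hence

$$\frac b\sigma\,\frac{d^2}{dt^2}E(u^t)\Big|_{t=0}\longrightarrow\frac12\frac{d^2}{dt^2}\Big|_{t=0}\int_D|M_te_r|^2+\beta^3|M_t(e_\varphi+t\xi e_r)|^2.\tag{4.1}$$

Since $\det DT_t=1$, the two squares equal $|DT_t\,e_\varphi|^2$ and $|DT_t(e_r-t\xi e_\varphi)|^2$. We expand

$$DT_t=I+t\,DX+\frac{t^2}2DY+O(t^3).$$

The coefficient of $t^2$ is $\xi^2+O(m^3)$ in the first square, and $\xi^2-2\xi^2+O(m^3)$ in the second. So the limit in (4.1) is

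$$(1-\beta^3)\int_D\xi^2+O(m^3).$$

As $\int_D\xi^2\ge cm^4$, this is negative for large $m$. Therefore $u_\varepsilon$ is not a local minimizer when $\varepsilon$ is small. ∎

### 4.2. Proof of Theorem 1.3

We may assume $E(u_\varepsilon)\le C\sigma/b_*$. Since $\tilde\varepsilon\ll b_*$, we have $|u|^2\to1$ and $\rho_1\rho_2\to0$ in $L^2$. So $(\rho_1,\rho_2)$ approaches the two wells in measure, and the well $\rho_j=1$ occupies an area $(\alpha_j+o(1))|D|$.

Fix $\eta\in(0,1/10)$. Choose a smooth function $\chi$ with $0\le\chi(s)\le\min(s^3,1)$, which vanishes near $0$ and equals $1-4\eta$ for $s\ge1-\eta$. Let

$$z_j=\chi(|u|)\,\frac{|u_j|^2}{|u|^2}.$$

Then $z_j$ is smooth and $z_j\le\rho_j^2$.

View $z_j$ as a function of $(\rho_1,\rho_2)$. The square of its gradient is at most $\chi'(|u|)^2+4\rho_1^2\rho_2^2$. Since $\chi'$ vanishes near $1$, this is at most $2W/\sigma^2$ when $\kappa$ is small. Therefore $\sigma\int_D|\nabla z_j|\le F(u)$.

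By the coarea formula and Sard's theorem, there is $t\in(\eta,1-5\eta)$, a regular value of both $z_j$ and $z_j|_{\partial D}$, such that the length of $\{z_j=t\}$ is at most

$$P:=\frac{F(u)}{\sigma(1-6\eta)} .$$

Let $\mathcal K$ be the union of those components of $\{z_j\le t\}$ which meet $\{\rho_j\le\eta\}$. It has $o(b_*^{-2})$ components. Moreover $\rho_j>\eta$ outside $\mathcal K$, and $|D\setminus\mathcal K|\ge(\alpha_j-o(1))|D|$.

We use the following Steiner inequality [SN]. For a connected compact planar domain with piecewise smooth boundary of length $l$, the set of exterior points at distance less than $s$ has area at most $ls+\pi s^2$. With $d=\operatorname{dist}(\cdot,\mathcal K\cup\partial D)$, it gives

$$|\{x\in D:\ 0<d<s\}|\le Ps+o(1)\quad\text{uniformly for }s\le Cb_*.\tag{4.2}$$

Fix any $\beta>0$, and let

$$\ell=\alpha_j\beta b_*,\qquad h=\Omega\big(\ell^2-(\ell-d)_+^2\big).$$

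The function $h$ vanishes on $\mathcal K\cup\partial D$, and $\operatorname{curl}(J_j/\rho_j)=-2\Omega$ outside $\mathcal K$. Hence

$$\frac12\int_D|J_j|^2\ge\int_{D\setminus\mathcal K}\frac{J_j}{\rho_j}\cdot\nabla^\perp h-\frac{|\nabla h|^2}{2\rho_j^2}=\int_{D\setminus\mathcal K}2\Omega h-\frac{|\nabla h|^2}{2\rho_j^2}.$$

On $D\setminus\mathcal K$ we have $\rho_j>\eta$, so $\rho_j^{-2}-1\to0$ in $L^1$ there. The right-hand side is therefore at least

$$\int_{D\setminus\mathcal K}\big(2\Omega^2\ell^2-4\Omega^2(\ell-d)_+^2\big)-o(\Omega^2\ell^2).$$

By (4.2), $\int_{D\setminus\mathcal K}(\ell-d)_+^2\le P\ell^3/3+o(\ell^2)$. We add the two components and use $\frac43\gamma\Omega^2b_*^3=\sigma$. This gives

$$E(u)-F(u)\ge\frac{3\beta^2}2\,\frac{\sigma|D|}{b_*}-\frac{\beta^3}{1-6\eta}F(u)-o(\sigma/b_*).$$

Pass to a subsequence along which $b_*F(u)/(\sigma|D|)\to x$, and then let $\eta\to0$. We find

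$$\liminf\frac{b_*E(u)}{\sigma|D|}\ge x+\sup_{\beta>0}\Big(\frac32\beta^2-\beta^3x\Big).$$

The left-hand side is finite, so $x>0$. The right-hand side is then $x+1/(2x^2)$. This is at least $3/2$, with equality only for $x=1$. This proves the lower bound and the statement about $F$.

Finally, the bound is attained by stripes, as in [KT, AS]. Choose the axes so that $x_1|_{\partial D}$ is a Morse function, and use the gauge in which $\Omega x^\perp$ is replaced by $(0,2\Omega x_1)$.

Take moduli $(\cos\theta,\sin\theta)$, where $\theta(x_1)$ consists of kinks of width $\tilde\varepsilon$, cut off at distance $\sqrt{\tilde\varepsilon b_*}$. These kinks separate layers centred at $x_1=nb_*$, of half-widths $\alpha_1b_*$ and $\alpha_2b_*$ alternately. On the $n$-th layer and its adjacent transition zones, give $u_{j(n)}$ the phase $2\Omega nb_*x_2$. A change of the widths by $o(b_*)$ makes both masses exact.

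The resulting family is smooth and of sheet type, and its energy is $(1+o(1))|D|e(b_*)$. ∎
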